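\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Mellin-Barnes Integrals and Lagrange Interpolation:\\
The Open Toda Chain and the Hyperbolic Sutherland Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a direct proof of the Mellin-Barnes formula of Gerasimov, Kharchev
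and Lebedev for the wave function of the $GL(N,\RR)$ Toda chain. All the
eigenvalue equations follow from one interpolation formula and one shift of
a contour. The integral converges because the exponent in Stirling's
estimate is a sum of squares. We also prove their formula for the hyperbolic
Sutherland model, for any positive coupling constant, with partial fractions
in place of the Gelfand-Zetlin representation.
\end{abstract}

\tableofcontents

\section{Introduction}

It has been known since the seventies that the wave functions of the open
Toda chain are Whittaker functions \cite{Ko}, and that the hyperbolic
Sutherland model is solved, at special couplings, by zonal spherical
functions \cite{OP}. Formulas of another kind grew out of the Quantum Inverse
Scattering Method (QISM) and Sklyanin's separation of variables \cite{Sk}.
Kharchev and Lebedev \cite{KL1}, \cite{KL2} found a recursion in the number
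of Toda particles and solved it by a Mellin-Barnes integral over a triangular
array of variables. Gerasimov, Kharchev and Lebedev \cite{GKL} obtained this
integral, and a similar one for the Sutherland model, from an
infinite-dimensional Gelfand-Zetlin representation of $\mathfrak{gl}(N)$.
These two formulas are the main results of \cite{GKL}, Theorems 5.1 and 5.2
there.

The shortest earlier proofs that we know are the following. For the Toda
chain, the argument of \cite{KL1} is an induction on $N$ which carries, along
with the eigenvalue equation, a difference equation in the spectral
parameters and the asymptotics of the wave function in these parameters.
A bound for the integrand in all variables jointly is supplied by \cite{GKL}
or by Iorgov and Shadura \cite{IS}. For the Sutherland model, Kharchev and
Khoroshkin \cite{KK} reduce the statement, for any positive coupling, to two
identities of rational functions. They derive these from the Gelfand-Zetlin
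representation and the value of its Casimir operator.

In this paper we work with the explicit integrand throughout. Let $a_n(\la)$
be the monic polynomial whose roots form the $n$-th row of the array. We show
that, under the integral sign, the polynomials $a_n(\la)$ obey the three-term
recursion which defines the Toda Hamiltonians. Since $a_N(\la)$ does not
depend on the integration variables, the eigenvalue equations follow at once.
The two devices used, interpolation and the shift of a contour, are taken
from \cite{KL1}. The simplification comes from applying them to three
consecutive rows at the same time, so that nothing has to be known about the
wave functions with fewer particles. For the Sutherland model we follow the
scheme of \cite{KK}, and our contribution is a short elementary proof of the
two identities. The only facts about the Gamma function that we need are its
classical functional equations and Stirling's formula.

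Section 2 introduces the two integrands and proves one estimate which serves
for both. Section 3.1 contains the proof for the Toda chain, and section 3.2,
which is independent of it, the proof for the Sutherland model. In section 4
we compare the arguments with the earlier ones.

\section{Mellin-Barnes integrals over triangular arrays}

\subsection{The integrands}

Fix $N\geq2$ and $\hbar>0$. Let $x\in\RR^N$ and $p_n=-i\hbar\partial_{x_n}$.
Consider an array $\bg$ with rows $\bg_n=(\g_{n1},\ldots,\g_{nn})\in\CC^n$,
$n=1,\ldots,N$. The row $\bg_N$ is the spectral parameter. The other
$d=\frac12N(N-1)$ entries are the integration variables, and $d\bg$ is the
product of their differentials. Put $a_0=1$ and
\begin{equation}
a_n(\la)=\prod_{j=1}^n(\la-\g_{nj}),\qquad
\xi_n=\sum_{j=1}^n\g_{nj}-\sum_{j=1}^{n-1}\g_{n-1,j},\qquad
E=e^{\frac i\hbar\sum_{n=1}^N\xi_nx_n},
\end{equation}
so that $p_nE=\xi_nE$. The integrand for the Toda chain is
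\begin{equation}\label{I}
I=E\prod_{n=1}^{N-1}
\frac{\prod\limits_{k=1}^n\prod\limits_{m=1}^{n+1}G(\g_{nk}-\g_{n+1,m})}
{\prod\limits_{s\neq r}\Gamma\big(\frac{\g_{ns}-\g_{nr}}{i\hbar}\big)},
\qquad G(u)=\hbar^{\frac u{i\hbar}}\,\Gamma\Big(\frac u{i\hbar}\Big).
\end{equation}
For the Sutherland model with coupling constant $g>0$ we set
$\eta=ig\hbar$, $H(u)=\Gamma(\frac u{2i\hbar})$ and
\begin{equation}\label{J}
J=E\prod_{n=1}^{N-1}
\frac{\prod\limits_{k=1}^n\prod\limits_{m=1}^{n+1}
H(\eta+\g_{nk}-\g_{n+1,m})\,H(\eta-\g_{nk}+\g_{n+1,m})}
{\prod\limits_{s\neq r}H(\g_{ns}-\g_{nr})\,H(2\eta+\g_{ns}-\g_{nr})}\,.
\end{equation}
Products and sums over $s\neq r$ run over ordered pairs.

\subsection{Convergence and shifts of the contour}

\begin{lem}\label{squares}
For a real array $(t_{nj})$ whose $N$-th row is zero,
\begin{equation}
S:=\sum_{n=1}^{N-1}\Big(\sum_{k,m}|t_{nk}-t_{n+1,m}|
-\sum_{s\neq r}|t_{ns}-t_{nr}|\Big)\;\geq\;2\max_{n,j}|t_{nj}|.
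\end{equation}
\end{lem}
\begin{proof}
Call an entry \emph{marked} at $u\in\RR$ if $u$ lies strictly between it and
$0$. The distance between two entries is the measure of the set of $u$ at
which exactly one of them is marked. Let $\nu_n(u)$ be the number of marked
entries in row $n$, so that $\nu_0=\nu_N=0$. Counting pairs, we get
\[
S=\int_\RR\sum_{n=1}^{N-1}\Big\{\nu_n(n+1-\nu_{n+1})+(n-\nu_n)\nu_{n+1}
-2\nu_n(n-\nu_n)\Big\}du
=\int_\RR\sum_{n=1}^N(\nu_n-\nu_{n-1})^2du,
\]
because the linear terms $n\nu_{n+1}-(n-1)\nu_n$ telescope to zero. The last
integrand is at least $2$ wherever some entry is marked.
\end{proof}

\begin{de}
Let $F$ be obtained from $I$ or $J$ by adding real constants to the arguments
of the Gamma functions and multiplying by a polynomial in $\bg$. A product of
horizontal lines $\Im\g_{nj}=y_{nj}$, $n<N$, is an {\rm admissible contour}
for $F$ if on it every Gamma function in the numerator of $F$ has an argument
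with positive real part.
\end{de}

\begin{lem}\label{conv}
On an admissible contour $F$ decays exponentially. Its integral does not
depend on the choice of such a contour, is holomorphic in $\bg_N$, and may be
differentiated in $x$ under the integral sign.
\end{lem}
\begin{proof}
By Stirling's formula,
$|\Gamma(\sigma+i\tau)|^{\pm1}\leq C(1+|\tau|)^Me^{\mp\pi|\tau|/2}$. This is
uniform for $\sigma$ in a compact subset of $(0,\infty)$ for the upper sign,
and of $\RR$ for the lower sign. Put $t_{nj}=\Re\g_{nj}$ for $n<N$,
$t_{Nj}=0$ and $T=\max|t_{nj}|$. A term $|t-t'|$ of $S$ corresponds to one
Gamma function of $I$ with $|\tau|=|t-t'|/\hbar+O(1)$, and to two Gamma
functions of $J$ with half this value. The factor $E$ and the powers of
$\hbar$ are bounded on the contour. Hence, with new constants $C$ and $M$,
\[
|F|\leq C(1+T)^Me^{-\pi S/2\hbar}\leq C(1+T)^Me^{-\pi T/\hbar},
\]
locally uniformly in $x$, $\bg_N$ and the admissible $y=(y_{nj})$. This gives
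the assertions about $\bg_N$ and $x$. The admissible $y$ form an open convex
set. On the tube over it the function $\zeta\mapsto\int_{\RR^d}F(t+\zeta)dt$
is holomorphic and invariant under real translations, so it is constant.
\end{proof}

\section{The wave functions}

\subsection{The open Toda chain}

The Hamiltonians $h_k$ of the open Toda chain are the coefficients of
$A_N(\la)=\sum_k(-1)^k\la^{N-k}h_k$, where
\begin{equation}\label{rec}
A_0=1,\qquad A_1=\la-p_1,\qquad
A_{n+1}=(\la-p_{n+1})A_n-e^{x_n-x_{n+1}}A_{n-1}.
\end{equation}
Thus $h_1=\sum_np_n$ and $h_2=\sum_{m<n}p_mp_n-\sum_ne^{x_n-x_{n+1}}$.
A contour $\mathcal S$ is admissible for $I$ exactly when
\begin{equation}\label{S}
\min_j\Im\g_{nj}>\max_m\Im\g_{n+1,m},\qquad(n=1,\ldots,N-1).
\end{equation}
In this subsection we write $\av f=\int_{\mathcal S}fI\,d\bg$.

\begin{prop}\label{main}
Let $0\leq n\leq N$, and let $f$ be a polynomial in the entries of the rows
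with numbers $\geq n$. Then $A_n(\la)\av f=\av{a_n(\la)f}$.
\end{prop}
\begin{proof}
The cases $n=0,1$ are clear. Let $1\leq n<N$, let $f$ depend on the rows with
numbers $\geq n+1$, and put $q=e^{x_n-x_{n+1}}$. As $p_{n+1}$ acts under the
integral as multiplication by $\xi_{n+1}$, it suffices by (\ref{rec}) to
prove that $\av{Rf}=0$, where
\[
R=a_{n+1}(\la)-(\la-\xi_{n+1})a_n(\la)+q\,a_{n-1}(\la).
\]
By the definition of $\xi_{n+1}$, the degree of $R$ in $\la$ is less than
$n$. Lagrange interpolation at the roots of $a_n$, which are distinct almost
everywhere on $\mathcal S$, gives
\begin{equation}\label{lagr}
R=\sum_{j=1}^n\frac{a_{n+1}(\g_{nj})+q\,a_{n-1}(\g_{nj})}{a_n'(\g_{nj})}
\prod_{s\neq j}(\la-\g_{ns}).
\end{equation}
Fix $j$, write $t=\g_{nj}$, and put $F(t)=a_{n-1}(t)I/a_n'(t)$. The linear
factors of $a_{n-1}(t)$ and $a_n'(t)=\prod_{s\neq j}(t-\g_{ns})$ are absorbed
by the Gamma functions, so $F$ is of the form allowed in Lemma \ref{conv}.
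Explicitly, $G(u+i\hbar)=-iu\,G(u)$ and the reflection formula show that, up
to a factor independent of $t$, the function $F(t)$ equals
\begin{equation}\label{F}
q^{it/\hbar}\prod_{m=1}^{n+1}G(t-\g_{n+1,m})
\prod_{k=1}^{n-1}G(\g_{n-1,k}-t+i\hbar)
\prod_{s\neq j}\sinh\frac{\pi(t-\g_{ns})}\hbar\,.
\end{equation}
The shift $t\to t+i\hbar$ multiplies these four factors by $q^{-1}$,
$(-i)^{n+1}a_{n+1}(t)$, $(-i)^{n-1}/a_{n-1}(t)$ and $(-1)^{n-1}$. Their
product is $-a_{n+1}(t)/(q\,a_{n-1}(t))$, and therefore
\begin{equation}\label{diff}
\frac{a_{n+1}(t)+q\,a_{n-1}(t)}{a_n'(t)}\;I=q\,\big(F(t)-F(t+i\hbar)\big).
\end{equation}
By (\ref{S}) and (\ref{F}), both $\mathcal S$ and its translate by $i\hbar$
in the variable $t$ are admissible for $F$. The polynomial
$f\prod_{s\neq j}(\la-\g_{ns})$ does not involve $t$. So, by Lemma
\ref{conv}, each term of (\ref{lagr}) contributes zero to $\av{Rf}$.
\end{proof}

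We can now prove Theorem 5.1 of \cite{GKL}.

\begin{te}\label{toda}
The integral $\psi_{\bg_N}(x)=\int_{\mathcal S}I\,d\bg$ converges absolutely
on every contour (\ref{S}), does not depend on this contour, and is an entire
function of $\bg_N$. For each $\bg_N\in\CC^N$ it is a non-zero solution of
\begin{equation}\label{eig}
A_N(\la)\psi_{\bg_N}=\prod_{j=1}^N(\la-\g_{Nj})\,\psi_{\bg_N}.
\end{equation}
It is the analytic continuation of the function defined for real $\bg_N$ by
\begin{equation}\label{real}
e^{-\sum_n\rho_nx_n}\int\limits_{\RR^d}E\prod_{n=1}^{N-1}
\frac{\prod_{k,m}G(\g_{nk}-\g_{n+1,m}+\frac{i\hbar}2)}
{\prod_{s<r}\big|\Gamma(\frac{\g_{ns}-\g_{nr}}{i\hbar})\big|^2}\,d\bg,
\qquad\rho_n=\frac{N-2n+1}2.
\end{equation}
\end{te}
\begin{proof}
The first sentence follows from Lemma \ref{conv}, since one contour serves
for all $\bg_N$ in a given bounded set. Equation (\ref{eig}) is Proposition
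\ref{main} with $n=N$ and $f=1$. For real $\bg_N$ take the contour
$\Im\g_{nj}=\frac\hbar2(N-n)$ and substitute
$\g_{nj}\to\g_{nj}+\frac{i\hbar}2(N-n)$. This adds $\frac{i\hbar}2$ to the
arguments of $G$ and $i\hbar\rho_n$ to $\xi_n$, which gives (\ref{real}).

Suppose, finally, that $\psi_{\bg_N}$ vanishes for all $x$. Apply to it
products of the coefficients of $A_{N-1}$, then of $A_{N-2}$, and so on. By
Proposition \ref{main}, $\av f=0$ for every polynomial $f$ symmetric in each
row. Choose $\mathcal S$ with $\Im\g_{nj}$ independent of $j$. As $I$ is
symmetric in each row, all its moments on $\mathcal S$ vanish. Its Fourier
transform is analytic by the exponential decay, so $I=0$ on $\mathcal S$,
which is false.
\end{proof}

The function (\ref{real}) is the pairing of Whittaker vectors computed in
\cite{GKL}. The recursion of Kharchev and Lebedev in $N$ follows from Theorem
\ref{toda} by integrating first over the rows $\bg_1,\ldots,\bg_{N-2}$.

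\begin{ex}
For $N=2$ and $t=\g_{11}$ we have $R=a_2(t)+q$ and $F=I$. Relation
(\ref{diff}) reads $qI(t+i\hbar)=-a_2(t)I(t)$, and the proof is the usual
verification of Bessel's equation for the Barnes integral of the Macdonald
function.
\end{ex}

\subsection{The hyperbolic Sutherland model}

Let $\bg_N$ be real, and let $\sigma_1,\sigma_2$ be the first two elementary
symmetric functions. The wave function is required to satisfy, for pairwise
distinct $x_n$,
\begin{equation}\label{suth}
\sum_np_n\Psi=\sigma_1(\bg_N)\Psi,\qquad
\sum_{m<n}\Big\{p_mp_n+\frac{g(1-g)\hbar^2}{\sinh^2(x_m-x_n)}\Big\}\Psi
=\sigma_2(\bg_N)\Psi.
\end{equation}
The case treated in \cite{GKL} is $g=\frac12$. The contour $\RR^d$ is
admissible for $J$, and we now write $\av f=\int_{\RR^d}fJ\,d\bg$.

The potential couples all pairs of particles, so we have to shift entries of
several rows together, as in \cite{KK}. For $1\leq m\leq n<N$, a \emph{path}
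$P$ from row $m$ to row $n$ is a choice of one entry $t_k=\g_{kj_k}$ in each
of the rows $k=m,\ldots,n$. Define
\begin{equation}\label{w}
w^\pm_{kj}=\frac{a_{k-1}(\g_{kj}\pm\eta)\,a_{k+1}(\g_{kj}\pm\eta)}
{\prod\limits_{s\neq j}(\g_{kj}-\g_{ks})(\g_{kj}-\g_{ks}\pm2\eta)},\qquad
W^\pm_P=\frac{\prod_{k=m}^nw^\pm_{kj_k}}
{\prod_{k=m}^{n-1}\big(\eta^2-(t_k-t_{k+1})^2\big)},
\end{equation}
and let $U^\pm_{mn}$ be the sum of $W_P^\pm$ over all such paths.

\begin{lem}\label{shift}
$\av{U^-_{mn}}=e^{-2(x_m-x_{n+1})}\av{U^+_{mn}}$.
\end{lem}
\begin{proof}
Put $\omega=2i\hbar$ and $K_b^\pm(u)=(u\pm b)H(b+u)H(b-u)$. From
$uH(u)=\omega H(u+\omega)$ we get
\begin{equation}\label{K}
K_b^-(u)=-\omega H(b+u)H(b+\omega-u),\qquad K_b^-(u+\omega)=-K_b^+(u).
\end{equation}
The denominator of $W^\pm_P$ in (\ref{w}) cancels those factors of the
$w^\pm_{kj_k}$ which join two entries of $P$. So in $W_P^\pm J$ a pair
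consisting of an entry $t$ of $P$ and an entry $v$ outside $P$ contributes,
with $u=t-v$,
\[
K^\pm_\eta(u)\quad\mbox{for adjacent rows},\qquad
-\frac{\sin(\pi u/\omega)}{\pi\omega\,K^\pm_{2\eta}(u)}
\quad\mbox{for the same row}.
\]
The number of pairs of the first kind is $\sum_{k=m}^n2k-2(n-m)$, which is
even. Now shift all entries of $P$ by $\omega$. The factor $E$ is multiplied
by $e^{-2(x_m-x_{n+1})}$, and the factors not listed above are unchanged. By
(\ref{K}), $W_P^-J$ turns into $e^{-2(x_m-x_{n+1})}W_P^+J$. Moreover,
$W_P^-J$ is of the form allowed in Lemma \ref{conv}, and the first formula in
(\ref{K}) shows that both $\RR^d$ and its shift are admissible for it. It
remains to integrate and to sum over $P$.
\end{proof}

\begin{lem}\label{rat}
Put $\kappa=\frac13(N^3-N)$ and $\|\bg_n\|^2=\sum_j\g_{nj}^2$. Then
\begin{gather}
U^+_{mn}-U^-_{mn}=2\eta(\xi_m-\xi_{n+1}),\label{id1}\\
\sum_{1\leq m\leq n<N}(U^+_{mn}+U^-_{mn})
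=\sum_{n=1}^N\xi_n^2-\|\bg_N\|^2+\kappa\eta^2.\label{id2}
\end{gather}
\end{lem}
\begin{proof}
We may assume the array real, with distinct entries in each row. Let
$U^\pm_{mn,j}$ be the part of $U^\pm_{mn}$ coming from paths which end at
$\g_{nj}$, and put
\[
Y^\pm_{mn}(\la)=\sum_j\frac{U^\pm_{mn,j}}{\la-\g_{nj}},\qquad
\delta f(\la)=\frac{f(\la+\eta)-f(\la-\eta)}{2\eta}.
\]
Since $\delta(\la-v)^{-1}=(\eta^2-(\la-v)^2)^{-1}$, definition (\ref{w}) says
that
\begin{equation}\label{step}
U^\pm_{nn,j}=w^\pm_{nj},\qquad
U^\pm_{m,n+1,j}=w^\pm_{n+1,j}\;\delta Y^\pm_{mn}(\g_{n+1,j}).
\end{equation}

To prove (\ref{id1}), fix $m$ and put $Z_{m-1}=1$,
$Z_n=1+(Y^+_{mn}-Y^-_{mn})/2\eta$ for $n\geq m$. We claim that
\begin{equation}\label{pf}
\frac{a_{n-1}(\la)\,a_{n+1}(\la)}{a_n(\la-\eta)\,a_n(\la+\eta)}\,Z_{n-1}(\la)
=1+\frac{Y^+_{mn}(\la-\eta)-Y^-_{mn}(\la+\eta)}{2\eta}.
\end{equation}
Both sides tend to $1$ at infinity. As $a_{n-1}Z_{n-1}$ is a polynomial, both
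have at most simple poles, at the points $\g_{nj}\pm\eta$. Comparing
residues, we see that (\ref{pf}) is equivalent to
$U^\pm_{mn,j}=w^\pm_{nj}Z_{n-1}(\g_{nj}\pm\eta)$, which is true for $n=m$.
Suppose that (\ref{pf}) holds for some $n$. Its left side vanishes at
$t=\g_{n+1,j}$, so $Y^-_{mn}(t+\eta)=Y^+_{mn}(t-\eta)+2\eta$. This can be
rewritten as $\delta Y^\pm_{mn}(t)=Z_n(t\pm\eta)$, for either sign, and
(\ref{step}) gives the claim for $n+1$. Now compare the coefficients of
$\la^{-1}$ at infinity in (\ref{pf}). For $e_n=(U^+_{mn}-U^-_{mn})/2\eta$ and
$e_{m-1}=0$ we find $e_n=e_{n-1}+\xi_n-\xi_{n+1}$, whence (\ref{id1}).

To prove (\ref{id2}), we claim that
\begin{equation}\label{pf2}
\frac{a_{n+1}(\la\pm\eta)}{a_n(\la)}
=\la+\mbox{const}+\sum_{m=1}^nY^\pm_{mn}(\la).
\end{equation}
This is equivalent to
$\sum_mU^\pm_{mn,j}=a_{n+1}(\g_{nj}\pm\eta)/a_n'(\g_{nj})$, which is true for
$n=1$. Suppose that (\ref{pf2}) holds for some $n$, and apply $\delta$ to it
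at $t=\g_{n+1,j}$. Since $a_{n+1}(t)=0$, the result is
\[
\frac{\prod_{s\neq j}(t-\g_{n+1,s}\pm2\eta)}{a_n(t\pm\eta)}
=1+\sum_{m=1}^n\delta Y^\pm_{mn}(t).
\]
Multiplying by $w^\pm_{n+1,j}$ and using (\ref{step}), we obtain the claim
for $n+1$. The coefficient of $\la^{-1}$ in (\ref{pf2}) gives
$\sum_mU^\pm_{mn}=\frac12(s_1^2-s_2)$, where
$s_k=\sum_r(\g_{n+1,r}\mp\eta)^k-\sum_j\g_{nj}^k$. Adding the two signs,
\[
\sum_{m=1}^n(U^+_{mn}+U^-_{mn})
=\xi_{n+1}^2-\|\bg_{n+1}\|^2+\|\bg_n\|^2+n(n+1)\eta^2.
\]
The sum of these relations over $n$ is (\ref{id2}).
\end{proof}

\begin{te}\label{sutherland}
For $g>0$ and real $\bg_N$, the formula
\begin{equation}\label{Psi}
\Psi=\prod_{m<n}|\sinh(x_m-x_n)|^g\int_{\RR^d}J\,d\bg,
\end{equation}
in which the integral converges absolutely, defines a non-zero solution of
(\ref{suth}).
\end{te}
\begin{proof}
Write $\Psi=D\Phi$ with $\Phi=\av1$. The integral converges by Lemma
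\ref{conv}, and $\Phi(0)>0$ because $J>0$ almost everywhere when $x=0$. The
first equation in (\ref{suth}) holds since $\sum_n\xi_n=\sigma_1(\bg_N)$ and
$\sum_np_nD=0$. By Lemma \ref{shift} and (\ref{id1}),
\[
\av{U^+_{mn}+U^-_{mn}}=\coth(x_m-x_{n+1})\av{U^+_{mn}-U^-_{mn}}
=2\eta\coth(x_m-x_{n+1})(p_m-p_{n+1})\Phi.
\]
Summing and using (\ref{id2}), we get
\begin{equation}\label{radial}
\Big\{\sum_np_n^2-2\eta\sum_{m<n}\coth(x_m-x_n)(p_m-p_n)\Big\}\Phi
=(\|\bg_N\|^2-\kappa\eta^2)\Phi.
\end{equation}
Put $V=\sum_{m<n}g(1-g)\hbar^2\sinh^{-2}(x_m-x_n)$. We have
$p_nD=-\eta D\sum_{m\neq n}\coth(x_n-x_m)$. The cyclic sum of
$\coth(a-b)\coth(a-c)$ over $a,b,c$ equals $1$, and so
$\sum_np_n^2D=(2V+\kappa\eta^2)D$. By the Leibniz rule, (\ref{radial})
becomes $(\sum_np_n^2-2V)\Psi=\|\bg_N\|^2\Psi$. Together with the first
equation in (\ref{suth}), this is the second one.
\end{proof}

For $g=\frac12$ the duplication formula shows that $J$ is a constant multiple
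of
\[
E\prod_{n=1}^{N-1}
\frac{\prod_{k,m}\big|\Gamma(\frac{\g_{nk}-\g_{n+1,m}}{2i\hbar}+\frac14)\big|^2}
{\prod_{s<r}\big|\Gamma(\frac{\g_{ns}-\g_{nr}}{i\hbar})\big|^2}\,.
\]
Thus Theorem \ref{sutherland} contains Theorem 5.2 of \cite{GKL}. For general
$g$ it is Theorem 1 of \cite{KK}.

\section{Comparison with the earlier approaches}

In the QISM proof \cite{KL1}, interpolation is used twice. It first expresses
an off-diagonal entry of the monodromy matrix through shifts of the spectral
parameters of the $(N-1)$-particle wave function. After the contours have
been moved, it is used again to recognize $a_N(\la)$. The formula for the
shifts must then be re-established for $N$ particles, along with the
asymptotics which justify moving the contours. Here these steps are replaced
by (\ref{lagr}) and (\ref{diff}), which concern only the explicit function
$I$.

In the language of representations, the case $f=1$ of Proposition \ref{main}
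is the combination of Propositions 2.4 and 6.1 of \cite{GKL}. It rests there
on the Gelfand-Zetlin representation, the action of its centre, and the
duality of two Whittaker modules. We neither use nor reprove these results.
We also note that $R=0$ has the form of a quantum Whitney relation for the
flag variety. The Toda relations of Givental and Kim \cite{GK} follow from
such relations by elimination; see \cite{AHMOX} for this argument in quantum
$K$-theory.

Lemma \ref{squares} replaces the recursive estimate in Lemma 2.1 of
\cite{GKL}, and the argument in Appendix A of \cite{IS}, where a two-row
inequality is proved by ordering the entries, applied to rows padded with
zeros, and averaged. Writing a distance on the line as an integral of
indicators is a standard device. In the present case it evaluates $S$
exactly.

In section 3.2 the weights (\ref{w}), Lemma \ref{shift} and the passage to
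(\ref{radial}) are due to Kharchev and Khoroshkin \cite{KK}. The identities
of Lemma \ref{rat} are their Lemmas 2.2 and 2.3, obtained from the formulas
for all root vectors in the Gelfand-Zetlin representation and from the
Capelli determinant computed in \cite{GKL}. The expansions (\ref{pf}) and
(\ref{pf2}) remove this dependence. Another route to Theorem
\ref{sutherland}, through two families of Baxter operators, is given in
\cite{BCDK}. It is much longer, but it also yields the higher Sutherland
Hamiltonians and the identification with the Heckman-Opdam function, which
are not part of the theorem and are not treated here.

\end{document}
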